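\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand\Pt{\mathcal P}
\newcommand\Ls{\mathcal L}
\newcommand{\arr}[1]{\overrightarrow{#1}}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eproof}{\hfill\rule{0.5em}{1.5ex}\medskip}
\newenvironment{proof}{\noindent{\bf Proof.}}{\eproof}

\begin{document}

\title{Sparse-Yao Spanners Need Exactly Two Common Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We let every point choose its own cones. If the cones are narrow and all points share two boundary lines, then the resulting Sparse-Yao (Yao-Yao) graph is a spanner. One shared line is not enough, however narrow the cones are. We also show that every centrally symmetric system of cones of angle at most $\pi/6$ yields a spanner, with stretch factor $3.82$ for angles up to $\pi/18$.
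\end{abstract}

\section{Introduction}
Let $\Pt$ be a finite set of points in the plane. The Yao graph $Y_k$ surrounds each point by $k$ cones of angle $2\pi/k$, starting from the positive $x$-axis, and directs an edge from the point to its nearest neighbor in each cone. A point may receive any number of such edges. The Sparse-Yao graph $YY_k$~\cite{LWWF} keeps only the shortest edge that enters a point through each of its cones, and so has degree at most $2k$. Viewed as an undirected graph, it is a \emph{$t$-spanner} if any two points $a,b$ are joined by a path of Euclidean length at most $t|ab|$. We call $t$ the \emph{stretch factor}.

Bauer and Damian~\cite{BD} proved that $YY_{6k}$ is an $11.67$-spanner for $k\ge6$ and a $4.75$-spanner for $k\ge8$; their argument gives $2+O(1/k)$ for large $k$. Damian and Voicu~\cite{DV} refined the method for the related Theta-Theta graphs. Li and Zhan~\cite{LZ} proved that $YY_{2k}$ is a spanner for $k\ge42$. In the other direction, $YY_k$ is not a spanner for $k\le6$~\cite{Barba,DMP,Molla}, and Jin, Li and Zhan~\cite{JLZ} showed that it is not a spanner for any odd $k$. All of these positive results use one centrally symmetric system of equal cones, common to all points and to both steps of the construction. Li and Zhan suggested that unequal cones should also work under central symmetry, and left the case without symmetry open.

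In this paper we determine how many boundary lines the points must share. A \emph{cone system} gives each point two partitions of the plane into cones with apex at that point. The \emph{outgoing} cones are used to select nearest neighbors, and the \emph{incoming} cones are used to discard edges. The partitions may differ from each other and from point to point. The system \emph{respects} a set $\Ls$ of lines through the origin if, at every point, both rays parallel to each line of $\Ls$ are boundaries of outgoing cones. Our main result (Thm.~\ref{thm:main}) is that all sufficiently narrow systems respecting $\Ls$ yield spanners, with a common stretch factor, if and only if $|\Ls|\ge2$. Thus each point may choose its own cones in any orientation, provided that they are narrow and that it also cuts them along the horizontal and the vertical. In particular, for large odd $k$, three extra rays turn $YY_k$ into a spanner.

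The same method gives explicit bounds for wide cones, listed in Table~\ref{tab:yy}. They cover $YY_k$ for every even $k\ge12$ and improve the stretch factors of~\cite{BD,LZ}. They also show that $Y_6$, $Y_8$ and $Y_{10}$ can be thinned to spanners by a finer second step. We do not settle $YY_8$ and $YY_{10}$ themselves.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|l|}\hline
Cones & Stretch factor & Reference\\ \hline\hline
$YY_k$, $k\le6$ or $k$ odd & unbounded & \cite{Barba,DMP,JLZ,Molla}\\
$YY_{6k}$, $k\ge6$; $k\ge8$ & $11.67$; $4.75$ & \cite{BD}\\
$YY_{2k}$, $k\ge42$ & $6.03+O(1/k)$ & \cite{LZ}\\ \hline
common, symmetric, angles $\le\pi/6$ & $220$ & Thm.~\ref{thm:explicit}(a)\\
common, symmetric, angles $\le\pi/18$; $\le\pi/24$ & $3.82$; $3.21$ & Thm.~\ref{thm:explicit}(a)\\
outgoing as in $Y_{2k}$, $k\ge3$; incoming angles $\le1^\circ$ & $82$ & Thm.~\ref{thm:explicit}(b)\\
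narrow, arbitrary except for two common lines & bounded & Thm.~\ref{thm:two}\\
narrow, arbitrary except for one common line & unbounded & Thm.~\ref{thm:one}\\ \hline
\end{tabular}
\caption{Stretch factors of Sparse-Yao graphs.}
\label{tab:yy}
\end{table}

Like~\cite{BD}, we use induction over pairs of points that border an empty region. Our region is a truncated lune, essentially the curved trapezoid of~\cite{LZ}. We erect it on the pair itself rather than on a cone boundary, and charge each pair according to its angle with the nearest common line. Lem.~\ref{lem:descent} adapts path constructions from~\cite{BD,LZ}. The negative result uses a recursive sawtooth with unrefined pieces, an idea from~\cite{JLZ} that builds on Eppstein's fractal~\cite{Epp}.

\subsection{Notation and Definitions}
Each cone contains its clockwise boundary ray and not its counterclockwise one. As in~\cite{LZ}, ties are broken consistently: we fix a linear order $\prec$ on pairs of points that refines the order by length, and ``nearest'' and ``shortest'' refer to $\prec$. Edges selected in the first step are \emph{Yao edges}, and $G$ is the undirected graph left after the second step. Throughout, $\sigma\le\pi/3$ is an upper bound on all cone angles.

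The \emph{lune} of a pair $ab$ is the set of points $v\in\Pt\setminus\{a,b\}$ with $av\prec ab$ and $bv\prec ab$. Designate one open side of the line $ab$ as the \emph{front}. Let $E(a,b)$ be the set of lune points in front, at distance at most $|ab|\sin\sigma$ from the line. Let $B(a,b)$ be the set of lune points that are not in front. The pair is \emph{exposed} if its front can be chosen so that $E(a,b)=\emptyset$; an exposed pair always carries such a front. We often use the following observation.
\begin{itemize}
\item[(O)] If $av\prec ab$ and $\angle vab<\pi/3$, then $v$ is in the lune of $ab$. If moreover $ab$ is exposed and $\angle vab<\sigma$, then $v\in B(a,b)$.
\end{itemize}

Suppose that the system respects $\Ls$, and that $\Ls$ cuts the plane into cones of angle at most $\theta<\pi$. For a parameter $c\ge\max\{1,\tan(\theta/2)\}$, define
\begin{gather*}
g(\alpha)=\cos\alpha+c\sin\alpha,\qquad \beta=g(\theta/2),\\
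K=1.998\,(1+\sigma+2\sin(\sigma/2)),\qquad \Gamma=K\beta,\qquad C=\max\{c,\,1+\sqrt2\,\Gamma\}.
\end{gather*}
Let $\psi(ab)\le\theta/2$ be the smallest angle between $ab$ and a line of $\Ls$. The \emph{weight} of an exposed pair is $W(ab)=|ab|\,g(\psi(ab))\le\beta|ab|$. For a second parameter $\tau\ge1$, an edge $ab$ of $G$ has weight $|ab|/\tau$. A \emph{route} is a walk in which each step is taken either as an exposed pair or as an edge of $G$. Its weight is the sum of the weights of its steps.

A \emph{frame} for an exposed pair is a choice of coordinates, reflections allowed, with the following properties. One endpoint $p$ is the origin, and the $x$-axis is parallel to a line of $\Ls$. The other endpoint $q$ has polar angle $\varphi=\psi(pq)$, and the front is the upper side of $pq$. The outgoing cone of $p$ that contains $q$ lies in $y\ge0$. A frame always exists: when $\varphi=0$, take for $p$ the endpoint that has the front on its left as it faces the other. In a frame, let
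\[
\ell(v)=x_v+c\,y_v,\qquad Z=\{v\in B(p,q): y_v\ge0\},
\]
so that $W(pq)=\ell(q)$. The pair is \emph{clear} if $Z=\emptyset$. The \emph{direction} of $ab$ is the polar angle of $b-a$.

Sec.~\ref{sec:basic} states our geometric lemmas. Sec.~\ref{sec:two} derives the positive results from them, and Sec.~\ref{sec:one} gives the negative result. The lemmas are proved in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}
\label{sec:basic}
We rely on one external result.

\begin{theorem}[Xia~\cite{Xia}]\label{thm:xia}
A Delaunay triangulation of a finite planar point set is a $1.998$-spanner.
\end{theorem}
A recent computer-assisted proof~\cite{MCD} lowers this constant to $1.5949$. Using it multiplies all our explicit stretch factors by less than $0.8$.

The first lemma describes how emptiness passes to shorter pairs. If $m\in B(a,b)$, we give $am$ the front that contains $b$, and $mb$ the front that contains $a$. If $m$ is on $ab$, both keep the front of $ab$.

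\begin{lemma}\label{lem:inherit}
Let $m\in B(a,b)$. Each $v\in E(a,m)$ either lies in $E(a,b)$, or lies in $B(a,b)$ and has $\angle vab<\angle mab$. The same holds with $a$ and $b$ exchanged.
\end{lemma}

\begin{lemma}\label{lem:convert}
Any two points $a,b\in\Pt$ are joined by a path of exposed pairs of length at most $K|ab|$, and hence by a route of weight at most $\Gamma|ab|$.
\end{lemma}

The next lemma improves on Lem.~\ref{lem:convert} for a point lying just below an empty sector.

\begin{lemma}\label{lem:descent}
Let $pq$ be an exposed pair in a frame, and let $0<\rho\le|pq|$. Suppose that no point of $\Pt\setminus\{p\}$ with polar angle in $[0,\varphi]$ is at distance less than $\rho$ from $p$. If $w\in\Pt$ has $x_w\ge0$, $y_w<0$ and $x_w+|y_w|<\rho$, then $p$ and $w$ are joined by a route of weight at most $x_w+C|y_w|$.
\end{lemma}

Only Lemmas~\ref{lem:cheap} and~\ref{lem:clear} produce edges of $G$.

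\begin{lemma}\label{lem:cheap}
Let $ab$ be exposed and let $\sigma\le\lambda<\pi/3$. If no $v\in B(a,b)$ has $\angle vab\le\lambda$, then $a$ and $b$ are joined by a route of weight at most $|ab|\,(\Gamma\sin\sigma/\sin\lambda+1/\tau)$ that contains an edge of $G$.
\end{lemma}

\begin{lemma}\label{lem:clear}
A clear pair $pq$ is joined by a route of weight at most $|pq|$ that contains an edge of $G$, in each of the following situations.
\begin{itemize}
\item[(i)] Incoming cones have angle at most $\delta\le\sigma$, and $1/\tau\le\kappa$, where
\[\kappa=\cos(\theta/2+\delta)-C\sin\delta/\cos(\theta/2).\]
\item[(ii)] The outgoing and the incoming cones are the cones of $\Ls$, $\sigma=\theta$, $c\ge\beta$, and $1/\tau\le\cos\theta-c\sin\theta$.
\end{itemize}
\end{lemma}

Now consider a pair $pq$ in a frame with $Z\ne\emptyset$. We use three points:
\begin{itemize}
\item $z$ is the point of $Z$ nearest to $p$;
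\item $m$ is the point of $\Pt\setminus\{p,q\}$ in the closed triangle $pzq$ that minimizes $\angle pqm$, with ties going to the point nearest to $q$;
\item $w$ is the point of $\Pt\setminus\{q\}$ nearest to $q$ in the closed wedge between the rays $qp$ and $qm$.
\end{itemize}
The direction of $mq$ lies between $\varphi$ and the direction $\varphi+\angle pqz$ of $zq$.

\begin{lemma}\label{lem:split}
We have $m\in Z$, and the pairs $pz$, $pm$ and $wq$ are exposed. Suppose that $w\neq m$, and let $\gamma=\min\{\varphi/2,\pi/6\}$. Then the direction of $mq$ exceeds $\pi/2$,
\[
|wq|\le y_q\sec\gamma,\qquad x_w\le x_q+y_q\tan\gamma,\qquad 0<-y_w\le y_q(\sec\gamma-1),
\]
and $p$ and $w$ are joined by a route of weight at most $x_w+C|y_w|$.
\end{lemma}

\section{Two Common Lines Suffice}
\label{sec:two}
Both theorems of this section follow from the same claim.
\begin{itemize}
\item[$(*)$] Every exposed pair $pq$ is joined by a route of weight at most $W(pq)$ that has two or more steps or consists of an edge of $G$.
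\end{itemize}
Every exposed pair on such a route has weight smaller than $W(pq)$. By induction on the weight, $G$ then contains a path from $p$ to $q$ of length at most $\tau W(pq)$. By Lem.~\ref{lem:convert}, $G$ is a $\tau\Gamma$-spanner.

One computation is also common to both proofs. Suppose that $\varphi\le\theta'/2$ and that the direction of $zq$ exceeds $\pi/2+\theta'/2-\eps$, where $\eps\ge0$. Then $\pi/2-\eps<\angle pqz<\pi/2$. Since $|pz|\le|pq|$, this gives
\begin{equation}\label{eq:sliver}
\eps>0,\qquad \varphi>\theta'/2-\eps,\qquad |zq|<2|pq|\sin\eps,\qquad \angle zpq<2\eps.
\end{equation}

\begin{theorem}\label{thm:explicit}
Let $\Ls$ cut the plane into cones of angle at most $\theta$.
\begin{itemize}
\item[(a)] If $\theta\le\pi/6$ and all points use the cones of $\Ls$ in both steps, then $G$ is a $220$-spanner. If $\theta<\pi/6$, its stretch factor is also at most
\[
\frac{1.998\,(1+\theta+2\sin\frac\theta2)\cos\theta}{(\cos\frac\theta2-\sin\frac\theta2)(\cos2\theta-\sin\theta)}=1.998+O(\theta).
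\]
\item[(b)] If $\theta\le\pi/3$, the system respects $\Ls$, and all incoming cones have angle at most $\pi/180$, then $G$ is an $82$-spanner.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\sigma=\theta$. Below we choose $c$, $\tau$ and $\eps\in[0,\theta/6)$ so that Lem.~\ref{lem:clear} applies and, with $\alpha^*=\pi/2+\theta/2-\eps$,
\begin{align}
&g(\alpha^*)\ge\beta,\label{eq:W}\\
&c\cos(\theta/4)-\sin(\theta/4)\ge\beta+C(1-\cos(\theta/4)),\label{eq:J}\\
&1+2\Gamma\sin\eps\le g(\theta/2-\eps).\label{eq:S}
\end{align}
The function $g$ increases on $[0,\theta/2]$. By~\eqref{eq:W} and concavity, it is at least $\beta$ on $[\theta/2,\alpha^*]$. In particular $c\ge\beta$, and $W(ab)\le\ell(b-a)$ whenever the direction of $ab$ is in $[0,\alpha^*]$.

We verify $(*)$ for a pair $pq$ in a frame. If it is clear, Lem.~\ref{lem:clear} applies. Otherwise there are three cases.

\paragraph{Case 1:} The direction of $zq$ exceeds $\alpha^*$. By~\eqref{eq:sliver} with $\theta'=\theta$, we have $y_z>0$. The pair $pz$ is clear in the same frame, because by (O) a point of $B(p,z)$ with $y\ge0$ would be a point of $Z$ nearer than $z$. Apply Lem.~\ref{lem:clear} to $pz$ and Lem.~\ref{lem:convert} to $zq$. By~\eqref{eq:sliver} and~\eqref{eq:S}, the total weight is at most $|pq|(1+2\Gamma\sin\eps)\le W(pq)$.

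\paragraph{Case 2:} The direction of $zq$ is at most $\alpha^*$, and $w=m$. The route $p,m,q$ has weight at most $\ell(m)+\ell(q-m)=W(pq)$.

\paragraph{Case 3:} The direction of $zq$ is at most $\alpha^*$, and $w\ne m$. Here $\gamma=\varphi/2\le\theta/4$. The route of Lem.~\ref{lem:split}, followed by the pair $wq$, has weight at most
\[
x_w+C|y_w|+\beta|wq|\le|pq|+2|pq|\sin\gamma\,\bigl(C(1-\cos\gamma)+\beta\bigr).
\]
By~\eqref{eq:J}, this is at most $|pq|+2|pq|\sin\gamma\,(c\cos\gamma-\sin\gamma)=W(pq)$.

\medskip\noindent
It remains to choose the parameters. Condition~\eqref{eq:S} is trivial when $\eps=0$.

For the first bound in (a), take $\theta=\pi/6$, $c=1.68$ and $\eps=\pi/108$. Then $\beta<1.401$, $\Gamma<5.713$ and $C<9.08$. Conditions~\eqref{eq:W}--\eqref{eq:S} follow from $1.404\ge1.401$, $1.535\ge1.479$ and $1.333\le1.360$. Lem.~\ref{lem:clear}(ii) allows $\tau=38.43$, and $\tau\Gamma<220$.

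For the second bound, take $c=\tan(\pi/4+\theta/2)$ and $\eps=0$. Then $\beta=1/(\cos\frac\theta2-\sin\frac\theta2)$, $C<9.2$, and~\eqref{eq:W} is an equality, which says that $g'(\theta/2)=\beta$. Since $g''=-g\le-1$ on $[0,\theta/2]$, we get
\[
g'(\theta/4)-\beta\ge\theta/4\ge C\theta^2/32\ge C(1-\cos(\theta/4)),
\]
which is~\eqref{eq:J}. Lem.~\ref{lem:clear}(ii) allows $\tau=\cos\theta/(\cos2\theta-\sin\theta)$, and $\tau\Gamma$ is the stated bound.

For (b), take $\theta=\pi/3$, $c=5$ and $\eps=0$. Then $\beta<3.367$, $\Gamma<20.5$ and $C<30$. Conditions~\eqref{eq:W} and~\eqref{eq:J} follow from $3.83\ge3.367$ and $4.57\ge4.39$. In Lem.~\ref{lem:clear}(i) we have $\kappa>0.252$, so $\tau=1/\kappa$ gives $\tau\Gamma<82$.
\end{proof}

With only two lines, $\theta$ may be close to $\pi$. Bounding $W(ab)$ by $\beta|ab|$ is then too wasteful, and we use the fact that a pair perpendicular to one line is not perpendicular to the other.

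\begin{theorem}\label{thm:two}
For any two distinct lines through the origin there are $\delta>0$ and $t$ such that $G$ is a $t$-spanner whenever the cone system respects these lines and all its cones have angle at most $\delta$.
\end{theorem}
\begin{proof}
Let the lines form the angles $\theta_1\le\theta=\pi-\theta_1$. Put $\lambda=\theta_1/4$ and $\eps=(\sin\lambda)/24$. In a frame, the second line has polar angle $\theta'\in\{\theta_1,\theta\}$, and $\varphi\le\theta'/2$. Let
\[
\alpha^*=\pi/2+\theta'/2-\eps,\qquad J=[\pi/4+\theta'/4,\ \alpha^*].
\]
On $J$ we have $\sin^2\alpha-\sin^2(\alpha-\theta')=\sin(2\alpha-\theta')\sin\theta'>0$. So there is an $\eta>0$ such that $|\sin(\alpha-\theta')|\le\sin\alpha-\eta$ on $J$, for both values of $\theta'$. Take $c=\max\{5,\,3/\eta,\,\tan(\pi/4+\theta/4)\}$.

Let $ab$ have direction $\alpha$. If $\alpha\in J$, then $g(\psi(ab))\le1+c(\sin\alpha-\eta)\le g(\alpha)-1$. If $0\le\alpha\le\pi/4+\theta'/4$, then $g(\psi(ab))\le g(\alpha)$, because $g$ increases on this range. Hence
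\begin{equation}\label{eq:slack}
W(ab)\le\ell(b-a)\ \text{ for }\alpha\in[0,\alpha^*],\qquad W(ab)\le\ell(b-a)-|ab|\ \text{ for }\alpha\in J.
\end{equation}
Take $\sigma=\delta\le1/50$. Since $\beta\le\sqrt{1+c^2}$, we have $\Gamma\le2.2c$ and $C\le3.4c$. Choose $\delta\le\lambda$ small enough, and then $\tau$ large enough, that $1/\tau\le\kappa$ in Lem.~\ref{lem:clear}(i) and
\begin{equation}\label{eq:small}
\frac{\Gamma\sin\delta}{\sin\lambda}+\frac1\tau\le\frac{c\sin\lambda}2,\qquad
\frac{\Gamma\sin\delta}{\sin\sqrt\delta}+\frac1\tau\le1,\qquad
\sqrt\delta\le\min\Bigl\{\frac1{C+c},\ \frac{\pi-\theta}4\Bigr\}.
\end{equation}
We verify $(*)$. Clear pairs are again covered by Lem.~\ref{lem:clear}, so let $Z\ne\emptyset$. In Cases 2--4, the direction of $zq$ is at most $\alpha^*$.

\paragraph{Case 1:} The direction of $zq$ exceeds $\alpha^*$. By~\eqref{eq:sliver}, the polar angle of $z$ exceeds $\theta'/2-3\eps\ge\lambda$. Since $\lambda+2\eps<\pi/3$, a point $v\in B(p,z)$ with $\angle vpz\le\lambda$ would be a point of $Z$ nearer than $z$. So Lem.~\ref{lem:cheap} applies to $pz$. Together with Lem.~\ref{lem:convert} for $zq$, it gives a route of weight at most
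\[
|pq|\bigl(\tfrac12c\sin\lambda+2\eps\Gamma\bigr)\le c|pq|\sin\lambda\le W(pq).
\]

\paragraph{Case 2:} $w=m$. By~\eqref{eq:slack}, the route $p,m,q$ has weight at most $\ell(m)+\ell(q-m)=W(pq)$.

\paragraph{Case 3:} $w\ne m$ and $\angle wqm\ge\sqrt\delta$. By the choice of $w$, no $v\in B(q,w)$ has $\angle vqw\le\sqrt\delta$. Lem.~\ref{lem:cheap} and~\eqref{eq:small} give a route from $q$ to $w$ of weight at most $|wq|$. By Lem.~\ref{lem:split} with $\gamma\le\pi/6$, the total weight is at most
\[
x_w+C|y_w|+|wq|\le x_q+y_q(0.58+0.155\cdot3.4c+1.16)\le x_q+c\,y_q=W(pq).
\]

\paragraph{Case 4:} $w\ne m$ and $\angle wqm<\sqrt\delta$. The direction of $wq$ lies in $(\pi/2-\sqrt\delta,\alpha^*]\subseteq J$. Also, $w$ is within distance $\sqrt\delta\,|wq|$ of the segment $qm$, which lies in $y\ge0$. So $|y_w|\le\sqrt\delta\,|wq|$. By~\eqref{eq:slack} and~\eqref{eq:small}, the route of Lem.~\ref{lem:split}, followed by the pair $wq$, has weight at most
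\[
x_w+C|y_w|+\ell(q-w)-|wq|=\ell(q)+(C+c)|y_w|-|wq|\le W(pq).
\]
This proves $(*)$, and the theorem holds with $t=\tau\Gamma$.
\end{proof}

\section{One Common Line Does Not Suffice}
\label{sec:one}

\begin{theorem}\label{thm:one}
For all $\delta>0$ and $t$, there are a point set and a cone system with angles at most $\delta$ that respects the vertical line and whose Sparse-Yao graph is not a $t$-spanner. Each point uses $O(1+1/\delta)$ cones, the same ones in both steps.
\end{theorem}
\begin{proof}
Let $\eps=\min\{\delta,1\}/20$, let $n$ be large, and let $M=4n$.

\paragraph{The points.} We define piecewise linear functions $f_0=0,f_1,\dots,f_n=f$ on $[0,1]$, along with intervals called \emph{sides}. The only side of level $0$ is $[0,1]$. Let $I$ be a side of level $j<n$, on which $f_j$ has slope $s$; we call $s$ the slope of $I$. Set aside a \emph{collar} of length $|I|/M$ at each end of $I$. Divide the rest into $2M$ equal sides of level $j+1$, the \emph{children} of $I$. The function $f_{j+1}$ is continuous, has slopes $s+\eps$ and $s-\eps$ alternately on the children, and equals $f_j$ outside all children.

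Let $\Pt$ consist of the points of the graph of $f$ above the endpoints of all sides. We identify each point with its abscissa. The graph of $f$ is a polygonal path through $\Pt$. Each side begins and ends with a segment of its own slope, and consecutive segments differ in slope by at most $2\eps$.

The sides of level $n$ have total length $(1-2/M)^n\ge1/2$. Their slopes are distributed as $\eps$ times a sum of $n$ independent signs. So the path has length $\Omega(\eps\sqrt n)$, while its ends are at distance $1$. It suffices to choose cones for which $G$ has no edges outside this path.

On a side $I$ of level $j$ we have $|f-f_j|\le\eps|I|/M$, and $f=f_j$ on the collars. Hence $|f-f_j|$ is at most $\eps$ times the distance to the nearer endpoint of $I$. This implies the following.
\begin{itemize}
\item[(F)] Let $u<v$ lie in a side $I$, and let $[u,v]$ contain an endpoint of $I$ or of a child of $I$. Then the slope of the chord $uv$ is within $2\eps$ of the slope of $I$.
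\end{itemize}
Indeed, after splitting the chord we may assume that this endpoint is $u$ or $v$. The corresponding chord of $f_{j+1}$ has slope within $\eps$ of the slope of $I$, and passing from $f_{j+1}$ to $f$ changes it by at most $\eps$. (On a side of level $n$, $f$ is linear.) The \emph{inclination} of a chord is the arctangent of its slope, so these bounds on differences also hold for inclinations.

\paragraph{The cones.} We describe the cones to the right of a point $p$; those to the left are defined symmetrically. A half-plane that contains no points is cut arbitrarily. Let $I_{h+1}$ be the interval from $p$ to its successor, and let $I_0\supset\dots\supset I_h$ be the sides containing it. Let $b_j$ be the right endpoint of $I_j$. Let $\mu_j$ be the largest inclination of a chord $pv$ with $v\in\Pt\cap(p,b_j]$, and let $q_j$ be the leftmost point that attains it. By (F), all chords $pv$ with $v\in[b_j,b_{j-1}]$ have inclinations within $4\eps$ of one another. Therefore $\mu_j\le\mu_{j-1}\le\mu_j+4\eps$.

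Put $a_0=\mu_{h+1}$. As long as possible, let $a_{i+1}$ be the least $\mu_j$ that exceeds $a_i+2\eps$; then $a_{i+1}\le a_i+6\eps$. For each $i\ge1$, place a ray just below inclination $a_i$. It should lie above $a_{i-1}+2\eps$ and above all chords from $p$ of inclination less than $a_i$. Place one more ray $3\eps$ above the last $a_i$, unless the vertical comes first. Do the same below $a_0$, using smallest inclinations. Add the vertical rays, and cut the remaining regions, which are empty, into cones of angle at most $\delta$.

Every nonempty cone has angle at most $13\eps$. The \emph{central} cone, which contains the successor $q_{h+1}$, contains all rightward directions within $2\eps$ of $a_0$. By symmetry we consider only the central cone and those above it. The leftmost point of such a cone, if it is nonempty, is some $q_j$.

This point is also the nearest one. Any other point $v$ of the cone either lies on the ray $pq_j$ beyond $q_j$, or lies in $(b_i,b_{i-1}]$ for some $i\le j$. In the latter case, (F) shows that $pv$ and $q_jv$ differ in inclination by at most $4\eps$. Then $pq_j$ and $q_jv$ differ by at most $17\eps<\pi/2$, so $|pv|>|pq_j|$. In particular, each point selects its successor.

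\paragraph{The discarded edges.} Suppose that $p$ selects $q=q_j$, and that the predecessor $r$ of $q$ is not $p$. We claim that $pq$ and $rq$ differ in inclination by at most $2\eps$. If $q=b_j$, this follows from (F). Otherwise both neighbors of $q$ lie on or below the line $pq$. The slope of $pq$ then lies between the slopes of the two segments at $q$, which proves the claim. Thus $p$ and $r$ both lie in the left central cone of $q$.

Let $I$ be the smallest side containing $p$ and $q$. Then $[p,r]$ contains an endpoint of $I$ or of a child of $I$. By (F), $pr$ and $pq$ differ in inclination by at most $4\eps$, so $pr$ and $rq$ differ by at most $6\eps$. Hence $|rq|<|pq|$, and $\arr{pq}$ is discarded, since the Yao edge $\arr{rq}$ enters the same cone.
\end{proof}

Thms.~\ref{thm:two} and~\ref{thm:one} combine to give our main result.

\begin{theorem}\label{thm:main}
Let $\Ls$ be a finite set of lines through the origin. The following are equivalent.
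\begin{itemize}
\item[(i)] There are $\delta>0$ and $t$ such that, on every finite point set, every cone system that respects $\Ls$ and has angles at most $\delta$ yields a Sparse-Yao graph that is a $t$-spanner.
\item[(ii)] $\Ls$ contains at least two lines.
\end{itemize}
\end{theorem}

\section{Proofs of Lemmas from \S\ref{sec:basic}}
\label{sec:proofs}
We repeatedly use the fact that $|bv|\le|ab|$ if and only if $|av|\le2|ab|\cos\angle vab$, and likewise with strict inequalities.

\subsection{Proof of Lem.~\ref{lem:inherit}}
We have $av\prec am\prec ab$. If $v$ is not in front of $ab$, then $\angle vab<\angle mab$, so
\[
|av|\le|am|\le2|ab|\cos\angle mab<2|ab|\cos\angle vab.
\]
Thus $v\in B(a,b)$. If $v$ is in front of $ab$, then
\[
|av|\le2|am|\cos\angle vam<2|ab|\cos\angle vab,
\]
because either $\angle vab<\angle vam$, or $m$ is on $ab$ and $|am|<|ab|$. So $v$ is in the lune of $ab$. It is within distance $|am|\sin\sigma$ of the segment $am$, no point of which is in front of $ab$. Hence $v\in E(a,b)$.
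\eproof

\subsection{Proof of Lem.~\ref{lem:convert}}
Let $\omega_0=\pi/2-\sigma/2$. First note that each $v\in E(a,b)$ has $\angle avb\ge\omega_0$. Indeed, $\omega=\angle avb$ is a largest angle of $\triangle avb$, so $\omega\ge\pi/3$. The distance from $v$ to $ab$ is $|ab|\sin\angle vab\,\sin\angle vba/\sin\omega\ge|ab|\sin2\omega$, and this exceeds $|ab|\sin\sigma$ if $\omega<\omega_0$.

Call a pair with a chosen front \emph{acute} if $\angle avb\le\pi/2$ for all $v\in E(a,b)$. Let $\omega(ab)$ be the largest of these angles, or $\omega_0$ if there is none. We prove by induction on $\prec$ that an acute pair is joined by a path of exposed pairs of length at most
\begin{equation}\label{eq:acute}
\bigl(1+2\sin(\sigma/2)+2(\omega(ab)-\omega_0)\bigr)|ab|\ \le\ \bigl(1+2\sin(\sigma/2)+\sigma\bigr)|ab|.
\end{equation}
This suffices by Thm.~\ref{thm:xia}, since a Delaunay edge has an empty half-disk on one side and is therefore acute. For a degenerate point set, take a limit of Delaunay paths in perturbed sets.

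Assume that $|ab|=1$ and that $ab$ is not exposed on either side. Let $m\in B(a,b)$ be closest to the line $ab$; its distance from the line is at most $\sin\sigma$. By Lem.~\ref{lem:inherit}, $E(a,m)$ and $E(m,b)$ are subsets of $E(a,b)$. For a point $v$ in either set, the segment $vm$ meets $ab$, so $\angle avb=\angle avm+\angle mvb$. Hence $am$ and $mb$ are acute, and their values of $\omega$ are at most $\omega(ab)$. If $m$ is on $ab$, induction applied to both pairs gives~\eqref{eq:acute}.

Otherwise assume that $\rho=|am|\ge|mb|$. The disk with center $m$ and radius $|mb|$ meets the line $ab$ inside the segment $ab$, and its center is behind that line. So its points in front of $ab$ see $ab$ at an obtuse angle, and $mb$ is exposed. If $E(a,m)=\emptyset$, take the path $a,m,b$. Its length is at most $1+2\sin(\sigma/2)$, because the convex function $|am|+|mb|$ attains its maximum over the truncated lune on one of the two bounding arcs.

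If $E(a,m)\ne\emptyset$, let $\chi=\angle mab$. Each $v\in E(a,m)$ lies in the disk with center $a$ and radius $\rho$. It therefore sees the arc of that disk from $m$ to $ab$ at an angle of at least $\chi/2$. So $\angle mvb\ge\chi/2$, and $\omega(am)\le\omega(ab)-\chi/2$. Since $|mb|\le1-\rho+\rho\chi$, induction gives a path of length at most
\[
1-\rho+\rho\chi+\rho\bigl(1+2\sin(\sigma/2)+2(\omega(ab)-\omega_0)-\chi\bigr),
\]
and~\eqref{eq:acute} follows.
\eproof

\subsection{Proof of Lem.~\ref{lem:descent}}
We walk from $w$ to $p$. At a point $u\ne p$, the \emph{candidates} are $p$ and the points $v\in\Pt$ with $x_v\ge0$ and $y_v<0$ for which $uv$ has direction in $[\pi/4,\pi]$. Move to the nearest candidate $u'$. Let $h=y_{u'}-y_u\ge0$ and $s=x_u-x_{u'}\ge-h$. Each step rises or moves left, so the walk reaches $p$. The quantity $x_u+|y_u|$ never increases, so it stays below $\rho$. It suffices to join $u$ and $u'$ by a route of weight at most $s+Ch$.

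If the direction of $uu'$ is at most $3\pi/4$, then $|uu'|\le\sqrt2h$. Lem.~\ref{lem:convert} gives weight at most $\sqrt2\,\Gamma h\le s+Ch$.

Otherwise we show that $uu'$ is exposed on its upper side. This is enough, since $g$ increases on $[0,\pi/4]$ and so $W(uu')\le s+ch$. Suppose that $v\in E(u,u')$. Then $uv$ has direction in $(\pi/4,\pi)$, $x_v\ge x_{u'}\ge0$, and $uv\prec uu'$. Since $v$ cannot be a candidate, $v\neq p$ and $y_v\ge0$. Thus $v$ is within distance $|uu'|$ of $(x_{u'},0)$, and
\[
|pv|\le x_{u'}+|uu'|\le x_{u'}+s+h\le x_u+|y_u|<\rho.
\]
By hypothesis, the polar angle of $v$ exceeds $\varphi$. From $|uv|\le|up|$ we get $|pv|\le2|pu|\cos\angle vpu<2|pq|\cos\angle vpq$, so $v$ is in the lune of $pq$, in front. Finally, $v$ is within distance $|uu'|\sin\sigma\le|pq|\sin\sigma$ of the segment $uu'$, no point of which is in front of $pq$. So $v\in E(p,q)$, a contradiction.
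\eproof

\subsection{Proof of Lem.~\ref{lem:cheap}}
By (O), $\arr{ab}$ is a Yao edge. Let $\arr{rb}$ be the edge kept in the incoming cone of $b$ that contains $a$. If $r=a$, we are done. Otherwise (O) gives $r\in B(a,b)$, so $\lambda<\angle rab<\pi/2$. As $r$ is within distance $|ab|\sin\sigma$ of the line $ab$, we get $|ar|\le|ab|\sin\sigma/\sin\lambda$. Apply Lem.~\ref{lem:convert} to $ar$ and append the edge $rb$.
\eproof

\subsection{Proof of Lem.~\ref{lem:clear}}
The outgoing cone of $p$ that contains $q$ lies in $y\ge0$. By (O), a point of this cone nearer than $q$ would be in $Z$. So $\arr{pq}$ is a Yao edge. Let $\arr{rq}$ be the edge kept in the incoming cone of $q$ that contains $p$. If $r=p$, we are done. Otherwise (O) gives $r\in B(p,q)$, so $y_r<0\le x_r$.

\paragraph{Situation (i).} The direction of $rq$ lies in $[\varphi,\varphi+\delta]$, and $r$ is within distance $|rq|\sin\delta$ of the line $pq$. Hence $x_r\le x_q-|rq|\cos(\varphi+\delta)$ and $|y_r|\le|rq|\sin\delta/\cos\varphi$. This gives
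\[
x_r+|y_r|\le x_r+C|y_r|\le x_q-\kappa|rq|<x_q.
\]
A point with polar angle in $[0,\varphi]$ at distance less than $x_q$ from $p$ would be in $Z$. So Lem.~\ref{lem:descent} applies to $r$ with $\rho=x_q$. Appending the edge $rq$ gives total weight at most $x_q\le|pq|$.

\paragraph{Situation (ii).} Let $A$ be the cone of $\Ls$ that contains $q-p$. It is bounded by the positive $x$-axis, and the incoming cone in question is $q-A$. Say that $v$ is \emph{above} $u$ if $v-u$ belongs to a cone of $\Ls$ contained in $y\ge0$. By central symmetry, this is a linear order that refines the order by height. The point $r$ is not on the segment $pq$, so the line $\Lambda$ through $r$ and $q$ has positive slope. We first prove the following.
\begin{itemize}
\item[(X)] Let $s\in q-A$ be above $r$ and strictly on the upper side of $\Lambda$. Then no point $v$ above $r$ with $sv\prec sq$ is strictly on the lower side of $\Lambda$.
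\end{itemize}
Otherwise the segment $sv$ meets $\Lambda$ at a point no lower than $r$ and within distance $|sq|$ of $s$. Since $\angle sqr<\pi/2$, this point is on the segment $rq$. The triangle inequality gives $|sq|+|rv|<|sv|+|rq|$, so $|rv|<|rq|$. But $v\in r+A$, contradicting the fact that $\arr{rq}$ is a Yao edge.

We now walk from $p$ to $r$. We maintain that the current point $u$ lies in $q-A$, that $uq$ is exposed on its upper side, and that $\arr{uq}$ is a Yao edge. Suppose that $u\ne r$. Then $rq\prec uq$, so $r\in B(u,q)$ by (O). No point of $B(u,q)$ is above $u$, since it would lie in $u+A$. In particular, $u$ is above $r$ and strictly on the upper side of $\Lambda$. Let $u'$ be the highest point of $B(u,q)$ in our order. The direction of $uu'$ is in $(-\pi/2,0]$.

By (X), $u'$ lies in the closed wedge between the rays $qu$ and $qr$, so $u'\in q-A$. By Lem.~\ref{lem:inherit}, a point of $E(u,u')$ or $E(u',q)$ would be a point of $B(u,q)$ higher than $u'$. So $uu'$ and $u'q$ are exposed.

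It remains to check that $\arr{u'q}$ is a Yao edge when $u'\ne r$. The point $u'$ is not on $\Lambda$, since it would then be a point of $r+A$ nearer to $r$ than $q$. Suppose that $v\in u'+A$ and $u'v\prec u'q$. By (O), $v\in B(u',q)$. By (X) with $s=u'$, the point $v$ lies in the wedge between the rays $qu'$ and $qr$. Then (O) gives $v\in B(u,q)$. This is impossible, because $v$ is above $u'$.

Each step moves nearer to $q$, so the walk reaches $r$. Since $c\ge\beta$, a step has weight at most its horizontal extent plus $c$ times its descent. Let $\alpha\in[0,\theta]$ be the direction of $rq$. The walk has weight at most
\[
x_r+c|y_r|=x_q-c\,y_q-|rq|(\cos\alpha-c\sin\alpha)\le|pq|-|rq|/\tau.
\]
Appending the edge $rq$ completes the route.
\eproof

\subsection{Proof of Lem.~\ref{lem:split}}
By convexity, $m\in Z$. By Lem.~\ref{lem:inherit}, a point of $E(p,z)$ would be a point of $Z$ nearer than $z$, so $pz$ is exposed.

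Suppose that $m\ne z$ and $v\in E(p,m)$. By Lem.~\ref{lem:inherit}, $v\in B(p,q)$ and $\angle vpq<\angle mpq$, so $m$ is not on $pq$. The line $qm$ meets the segment $pz$ in a point $z'\ne m$ with $|pz'|\le|pz|\le|pm|$. Hence the distance from $p$ increases along the segment from $m$ to $q$. Since $|pv|\le|pm|$, the point $v$ lies in $\triangle pmq$ and has $\angle pqv<\angle pqm$. This contradicts the choice of $m$, so $pm$ is exposed.

If $w\ne m$, then $|qw|\le|qm|$ and $\angle pqw\le\angle pqm$, with at least one inequality strict. Thus $w\in B(p,q)$ in all cases, and $wq$ is exposed by Lem.~\ref{lem:inherit}.

From now on let $w\ne m$, and put $R=|zq|$. On the ray $pm$, the point $m$ lies between the circle of radius $|pz|$ about $p$ and the segment $zq$. Both crossing points are within distance $R$ of $q$, so $|wq|\le|mq|\le R$. By the choice of $m$, the point $w$ is outside $\triangle pzq$, so the segments $qw$ and $pz$ cross. Hence $|pw|+|zq|<|pz|+|wq|$, which gives $|pw|<|pz|$. Thus $w\notin Z$, and $y_w<0\le x_w$.

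If the direction of $mq$ were at most $\pi/2$, then $w$ would be at least as high as $m$. So this direction exceeds $\pi/2$, and therefore $x_z>x_q$. Since $y_z\ge0$ and $|pz|\le|pq|$, the distance $R$ is at most the distance $y_q\sec(\varphi/2)$ from $q$ to $(|pq|,0)$. If $\varphi>\pi/3$, we use instead $R\le|pq|\le y_q\sec(\pi/6)$. In both cases $R\le y_q\sec\gamma$, and the three stated inequalities follow.

Finally, let $z^\circ=(\rho,0)$ be the right intersection of the $x$-axis with the circle of radius $R$ about $q$. Below the axis, this circle has slopes of absolute value at most $\tan\gamma<1$, so $x_w+|y_w|<\rho$. Since $\angle pqz^\circ\le\angle pqz$, we have $\rho\le|pz|\le|pq|$. Since $R\le|pq|$, we have $\rho\le2|pq|\cos\varphi$. A point with polar angle in $[0,\varphi]$ at distance less than $\rho$ from $p$ would therefore be a point of $Z$ nearer than $z$. So Lem.~\ref{lem:descent} applies to $w$.
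\eproof

\section{Conclusions}
\label{sec:conclusions}
Narrow cones yield a Sparse-Yao spanner as soon as all points share two boundary lines, and this number of lines is best possible. Equal angles, central symmetry and agreement between the two steps are all unnecessary. We have not optimized the angle $\delta$ in Thm.~\ref{thm:two}, and its best value for two perpendicular lines is unknown. The cases $YY_8$ and $YY_{10}$ also remain open. For them, the condition $c<\cot\theta$ in Lem.~\ref{lem:clear}(ii) is incompatible with~\eqref{eq:J}, so a further idea is needed.

\end{document}
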